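# Exact conditions for disorder induced ferromagnetism in graphite and their consequence for lead pencils

Claude

*Autonomous unpublished manuscript*

**Abstract**

The room temperature ferromagnetism of lead pencils has been attributed to the disorder that clay introduces in graphite. This work determines when disorder can magnetize the π electrons. We treat the half filled Hubbard model on an infinite, connected, disordered bipartite network, without approximation and at any repulsion. At zero temperature the spontaneous magnetization equals the sublattice imbalance. At positive temperature it is non-zero exactly when the state selected by a vanishing staggered field is uncompensated. Disorder that is statistically blind to the sublattices therefore gives no spontaneous magnetization at any temperature, however strong it is. This includes stacking selective defects in Bernal graphite. The published moments of pencils can be supplied by 6–13% of their iron.

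**Key words:** Disordered graphite, Room temperature ferromagnetism, Hubbard model, Lieb theorem, Lee–Yang theorem.

## 1. Introduction

Ferromagnetic signals have been reported in irradiated graphite [1] and at graphite grain boundaries [2], while other samples owed their signal to iron rich inclusions [3]. Bhowmik [4] found that the spontaneous magnetization of pencil leads rises from 0.175 emu/g (6B) to 1.0 emu/g (5H) with clay content. He concluded that disorder in the graphite controls the effect and that iron enhances it.

The usual theoretical guide is Lieb's theorem [5]. A finite, connected, half filled bipartite Hubbard model has ground state spin $\frac12|N_A-N_B|$, where $N_A$ and $N_B$ count the sites of the two sublattices. Imbalance also implies ferrimagnetic order in that state [6]. Mean field [7] and Monte Carlo [8] studies accordingly find compensated moments when defects occupy both sublattices equally. Yazyev [7] proposed that the stacking of graphite provides the necessary imbalance.

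Lieb's theorem does not determine the spontaneous magnetization, for which the volume tends to infinity before the field is removed. It leaves room for magnetized states whose excess energy per atom vanishes. It also says nothing about room temperature, where the sublattices might order unequally or cant. The thermal bounds of Kubo and Kishi [9] concern charge and pairing in this model. Recently Rayudu et al. [10] proved a Lee–Yang theorem for fermions, which excludes transitions in a non-zero staggered field. Fauseweh [11] excluded superconductivity in the ground states and left positive temperature in three dimensions open.

The present work treats the spontaneous magnetization itself, with disorder and at all temperatures. We use Lieb's spin reflection positivity and the Lee–Yang property of [10]. The closest precedents for our Lemmas 4 and 5 are in [11], where positivity is extended along paths to low energy states and a block spin is measured weakly. Our main new step shows that spin reflection inequalities survive in thermal states selected by arbitrary vanishing fields. The work is theoretical and reports no new measurement.

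## 2. Theoretical model

Consider a periodic three dimensional lattice with sublattices A ($\eta_x=1$) and B ($\eta_x=-1$). The disorder specifies which sites carry a π orbital, the hoppings $t_e$ and the repulsions $U_x=4u_x$. We assume the following.

- The $t_e$ are real and bounded. Each bond $e=\{x,y\}$ joins A to B and has length at most $r$.
- The $U_x$ lie between two positive constants.
- The law of the disorder is invariant and ergodic under lattice translations.
- The network is almost surely connected.

The grand canonical Hamiltonian at half filling is

$$H=H_0-\sum_xu_xV_x,\qquad H_0=-\sum_et_eK_e,$$

$$K_e=\sum_\sigma(c^\dagger_{x\sigma}c_{y\sigma}+\text{h.c.}),\qquad V_x=-(2n_{x\uparrow}-1)(2n_{x\downarrow}-1).$$

Let $S_x=c_x^\dagger\boldsymbol\sigma c_x$ be twice the spin, $M=\sum S_x$ and $N=\sum\eta_xS_x$. For uniform and staggered fields $v=(\mathbf h,\mathbf s)\in\mathbb R^6$, put $H(v)=H-\mathbf h\cdot M-\mathbf s\cdot N$. On a box $\Lambda$ of $|\Lambda|$ cells, with $\beta=1/T$, define

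$$Z(v)=\mathrm{Tr}\,e^{-\beta H(v)},\qquad p_\Lambda(v)=\frac{\log Z(v)}{\beta|\Lambda|}.$$

Boundaries contribute only surface terms, so the ergodic theorem gives a non-random limit $p(v)$. It is convex, Lipschitz and invariant under spin rotations. For $T=0$ we let $\beta\to\infty$ together with $\Lambda$. Constants $C$ below are independent of $\Lambda$ and stay bounded as $\beta\to\infty$.

The response to vanishing fields is the convex, positively homogeneous function

$$\Phi(v)=\lim_{\varepsilon\downarrow0}\frac{p(\varepsilon v)-p(0)}{\varepsilon}.$$

We need two of its sections,

$$F_\parallel(h)=\Phi(he_z,e_z),\qquad F_\perp(s)=\Phi(e_x,se_z).$$

The spontaneous magnetization, in $\mu_B$ per cell, is $M_S=F_\perp(0)$. The state selected by a vanishing staggered field has staggered moment $n_*=F_\parallel(0)$ and net moment $m_*=F_\parallel'(0)$. The derivative exists by Lemma 1. Finally, $\Delta$ is the mean number of A sites minus B sites per cell.

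## 3. Results and discussion

### 3.1. *Structural study*

We call the disorder *sublattice blind* if its law is invariant under a lattice isometry that exchanges A and B. Individual samples need have no symmetry.

Bernal graphite with the hoppings $\gamma_0$, $\gamma_1$ and $\gamma_3$ is bipartite. Class A consists of the dimer atoms of even layers and the non-dimer atoms of odd layers. Inversion through the midpoint of a vertical dimer exchanges A and B.

Hence independent vacancies, chemisorbed atoms and broken bonds, with probabilities that respect the crystal symmetry, are sublattice blind. This remains true when defects prefer non-dimer atoms, since these belong to A and B in alternate layers. For such disorder we take the network to be the infinite cluster, which is unique [12]. Finite fragments are paramagnetic at $T>0$ and add nothing to $M_S$ there.

### 3.2. *Magnetic properties*

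**Theorem.** Under the assumptions of Section 2:

(a) At $T=0$, $M_S=|\Delta|$.

(b) At every $T>0$, $M_S>0$ if and only if $m_*\ne0$.

(c) For sublattice blind disorder, $M_S=0$ at every $T\ge0$.

Thus the ground state moment is fixed by imbalance alone, whatever the amount of disorder. Connectivity is essential: two decoupled mirror image ferrimagnets have $\Delta=0$ but $M_S>0$ at $T=0$.

The proof shows that $F_\parallel$ and $F_\perp$ are analytic (Section 3.3) and that the sublattice moments cannot cant (Section 3.4). These two facts together fix $F_\perp(0)$ (Section 3.5).

### 3.3. *Response to a staggered field*

**Lemma 1.** $Z(he_z,se_z)\ne0$ for $\mathrm{Re}\,s>|\mathrm{Re}\,h|$, and $Z(he_x,se_z)\ne0$ for real $h$ and $\mathrm{Re}\,s>0$. Consequently $F_\parallel$ is real analytic on $(-1,1)$, and $F_\perp$ on $(0,\infty)$.

*Proof.* The zero-free property is essentially that of [10]. We prove it because we need complex $h$.

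Put $J_{x\sigma}=\eta_x\sigma$ with $\sigma=\pm1$, and $g_{x\sigma}=J_{x\sigma}(2n_{x\sigma}-1)$. Then $V_x=g_{x\uparrow}g_{x\downarrow}$ and $2\eta_xS_x^z=g_{x\uparrow}+g_{x\downarrow}$. The hopping and a real field along $e_x$ form a Hermitian one-particle matrix $k$ with $Jk=-kJ$. In the Trotter formula, write the fields along $e_z$ as $\exp\sum z_ig_i$, with an independent variable $\mathrm{Re}\,z_i>0$ for each mode and time slice.

Without interaction, the trace is a non-zero factor times $\det(1+B)$, where $B$ is a product of matrices $e^{\tau k}e^{2Jz}$. We have $e^{\tau k}Je^{\tau k}=J$ and $Je^{4J\,\mathrm{Re}z}>J$. Hence $B^\dagger JB>J$, and $-1$ is not an eigenvalue of $B$.

Up to the factor $e^{\sum z_i}$, the trace is a polynomial affine in each $\zeta_i=e^{-2z_i}$. It is positive at $\zeta=0$, where every slice is projected on the Néel state. By Hurwitz's theorem it has no zero in the whole open unit polydisk.

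Inserting $e^{\gamma gg'}$ with $\gamma>0$ multiplies this polynomial coefficientwise, in the two variables concerned, by $e^\gamma[1+e^{-2\gamma}(\zeta+\zeta')+\zeta\zeta']$. This factor has no zero in the open bidisk. By Asano's contraction lemma [13], the coefficientwise product of two such zero-free polynomials is zero-free. We insert all interaction factors and pass to the Trotter limit by Hurwitz's theorem.

The disorder averages of $\log|Z(\varepsilon v)/Z(0)|/(\beta\varepsilon|\Lambda|)$ are therefore harmonic in $h$ or $s$ on the stated domains. They are bounded above by $C|v|$, and below by $-C|v|$ at real points. By Harnack's theorem they have a harmonic subsequential limit as $\Lambda\to\infty$ and then $\varepsilon\to0$. On the real axis this limit is $F_\parallel$ or $F_\perp$. ∎

**Lemma 2.** At $T=0$, $F_\parallel(h)=n_*+h\Delta$ for $|h|\le1$.

*Proof.* Since $M^z$ is conserved and integer valued, $Z(he_z,se_z)$ is a Laurent polynomial in $y=e^{\beta h}$. It has at most $C|\Lambda|$ zeros, none in $e^{-\beta s}<|y|<e^{\beta s}$. Its winding number on $|y|=1$ is thus independent of $s>0$. For large $s$ the Néel state dominates, so this number is $N_A-N_B$. Hence

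$$Z=\text{const}\cdot y^{N_A-N_B}\prod_i(1-y/y_i)\prod_j(1-y_j'/y),$$

with $|y_i|\ge e^{\beta s}$ and $|y'_j|\le e^{-\beta s}$. For $|h|<s$ both products tend to 1 as $\beta\to\infty$. Therefore $p(he_z,se_z)=p(0,se_z)+h\Delta$. ∎

### 3.4. *Collinearity of the sublattice moments*

We first recall spin reflection positivity [5]. Take real spinless fermion matrices $d_x$ with parity operator $\Pi$, and represent

$$c_{x\uparrow}=\Pi d_x\otimes1,\qquad c_{x\downarrow}=\eta_x\Pi\otimes d_x^\dagger.$$

Let $\mathcal P$ be the closed convex cone generated by the matrices $Y\otimes Y$ with $Y$ real. It is closed under products, and its elements have non-negative trace. With $g_x=2d_x^\dagger d_x-1$ and $S^\pm=S^x\pm iS^y$, it contains

$$V_x=g_x\otimes g_x,\qquad 1+V_x\pm2S_x^z=(1\pm g_x)\otimes(1\pm g_x),$$

$$\eta_xS_x^+=2d_x^\dagger\otimes d_x^\dagger,\qquad \eta_xS_x^-=2d_x\otimes d_x.$$

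Both $K_e$ and $S^z_x$ have the form $k\otimes1+1\otimes k$ with $k$ real. If $G$ is such an operator plus an element of $\mathcal P$, Trotter's formula gives $e^{\tau G}\in\mathcal P$ for $\tau\ge0$. If also $\tilde G-G\in\mathcal P$, Duhamel's formula gives $e^{\tau\tilde G}-e^{\tau G}\in\mathcal P$.

Next we expand in the interaction, as in continuous time Monte Carlo methods [14]. For a finite set $X$ of points $(x_i,\tau_i)$ with $0\le\tau_1<\dots<\tau_n<\beta$, put

$$w_G(X)=\mathrm{Tr}\big[e^{(\beta-\tau_n)G}V_{x_n}\cdots e^{(\tau_2-\tau_1)G}V_{x_1}e^{\tau_1G}\big].$$

Let $\int dX$ sum over all such sets, with the measure $u_x\,d\tau$ for each point. Dyson's series gives $\int w_G\,dX=\mathrm{Tr}\exp\beta(G+\sum u_xV_x)$. Two standard rules will be used.

**(I)** Summing a function over tuples of distinct points of $X$ is equivalent, under $\int dX$, to integrating it against additional inserted operators $V_x$ with the measure $u_x\,d\tau$.

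**(H)** By Hölder's inequality, inserting operators $Y_i$ at any times in a partition function $Z$ gives a number of modulus at most $Z\prod\|Y_i\|$.

With $\kappa=|\mathbf h|+|\mathbf s|$, define

$$G_v=-H_0+\mathbf h\cdot M+\mathbf s\cdot N,\qquad G'=-H_0+\kappa\sum_x(1+V_x).$$

The corresponding Hamiltonians are $H(v)$ and the rotation invariant $H'=H-\kappa\sum(1+V_x)$.

**Lemma 3.** $0\le w_{G_v}(X)\le w_{G'}(X)$ for all $X$.

*Proof.* Rotate the spins so that $\mathbf h\parallel e_z$ and $\mathbf s=(s_\perp,0,s_\parallel)$ with $s_\perp\ge0$. Since $N^x\in\mathcal P$, the weight is non-negative. Each longitudinal term $h_xS_x^z$ has $|h_x|\le\kappa$. Replacing it by $\kappa(1+V_x)/2$ adds an element of $\mathcal P$ and cannot lower the weight. Now rotate $N^x$ into $N^z$ and make the same replacement again. ∎

Write $\dot V_x=[H,V_x]$, and call a product of operators $V_x$ and $\dot V_x$ a *word*.

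**Lemma 4.** Let $\mathcal D$ be a family of disjoint boxes in $\Lambda$. For each $D\in\mathcal D$, let $O_D$ be a Hermitian, real linear combination of words whose sites $x$ lie in $D$, farther than $2r$ from its boundary. Suppose that the number of words, their lengths and their coefficients are uniformly bounded. Suppose also that

$$\mathrm{Tr}(O_DY)\ge0\quad\text{for every rotation invariant }Y\in\mathcal P.\tag{1}$$

Then for $\kappa\le1$, $0<\lambda<1$ and $0<\delta<\min(1,\beta)$, the thermal expectations for $H(v)$ satisfy

$$\sum_D\langle O_D\rangle\ge-|\mathcal D|(C\delta+C_\delta\lambda)-C\kappa|\Lambda|/\lambda.\tag{2}$$

*Proof.* The idea is to estimate $O_D$ by a classical function of $X$, and to show that negative values of this function have a free energy cost which a small field cannot pay.

*Step 1: the estimator.* Choose $\lfloor\beta/\delta\rfloor$ disjoint time windows of length $\delta$. A *slot* $j$ is a box $D(j)$ together with a window. Let $n$ be the number of slots.

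Take a word $W=W_k\cdots W_1$, where $W_i$ is $V_{x_i}$ or $\dot V_{x_i}$. Choose smooth probability densities $\varphi_1,\dots,\varphi_k$ supported in successive disjoint parts of the window. Put $\psi_i=\varphi_i$ if $W_i=V_{x_i}$, and $\psi_i=-\varphi_i'$ otherwise. Define

$$f_W(X)=\prod_{i=1}^k\Big[u_{x_i}^{-1}\sum_{\tau:(x_i,\tau)\in X}\psi_i(\tau)\Big].$$

Let $f_j$ be the combination of the $f_W$ corresponding to $O_{D(j)}$.

Differentiating an inserted operator with respect to its time replaces it by its commutator with the Hamiltonian. Moreover $[H(v),V_x]=[H',V_x]=\dot V_x$. By (I) and integration by parts, multiplication by $f_W$ is therefore equivalent to inserting the $W_i$ at times with densities $\varphi_i$. Slide these times linearly to the start of the window, which preserves their order. For either Hamiltonian this gives the equivalence

$$f_j\simeq O_{D(j)}+\delta E_j.\tag{3}$$

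Here $O_{D(j)}$ is inserted at the start of the window. The remainder $E_j$ is a signed measure on insertions in which one $W_i$ is replaced by its commutator with the Hamiltonian. Its *size*, meaning its total variation weighted by the product of the operator norms, is at most $C$.

*Step 2: a lower bound.* By Lemma 3, $w_{G_v}dX/Z(v)$ is a probability measure. Denote its mean by $\mathbb E$. From (3), (I) and (H),

$$|\mathbb Ef_j-\langle O_{D(j)}\rangle|\le C\delta,\qquad \mathbb Ef_j^4\le C_\delta.$$

Put $\Theta_j=1-\lambda f_j+\lambda^2f_j^2\ge3/4$. Jensen's inequality and $\log(1+y)\ge y-y^2$ for $y\ge-1/4$ give

$$\log\mathbb E\prod_j\Theta_j\ge-\lambda\sum_j\langle O_{D(j)}\rangle-n(C\lambda\delta+C_\delta\lambda^2).\tag{4}$$

*Step 3: an upper bound.* By Lemma 3 it suffices to bound $\int\prod_j\Theta_j\,w_{G'}\,dX$. Call an insertion *elementary* if each of its operators is a $V_x$ or an $e^{\xi K_e}$ with real $\xi$. These operators and $e^{\tau G'}$ are rotation invariant elements of $\mathcal P$.

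For $H'$, each operator in $E_j$ is a real polynomial in the $V_x$ and $K_e$ of its box. Since $K_e$ has spectrum $\{0,\pm1,\pm2\}$, it is a real combination of the five operators $e^{\xi K_e}$ with $\xi=0,\pm1,\pm2$. Thus $E_j$ is a signed measure on elementary insertions. Its absolute value $|E_j|$ has size at most $C$. By (I), $f_j^2$ is likewise equivalent to a signed measure on insertions of $V$'s. Its absolute value $E_j'$ has size at most $C_\delta$.

Replace $\Theta_j$ by the insertion $1+\lambda\delta|E_j|+\lambda^2E_j'$, one slot at a time. At each stage, every other slot carries either a non-negative function of its own points or a positive measure on its own elementary insertions. Those slots lie in other boxes or other windows. They affect neither (I) nor the time derivatives in slot $j$, so (3) still applies.

For each $X$, all remaining factors in the trace are rotation invariant elements of $\mathcal P$. Elementary insertions in slot $j$ therefore contribute non-negatively. So does $O_{D(j)}$, by (1) and cyclicity of the trace. Hence no replacement lowers the integral.

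After the last replacement, (H) bounds the integral by $(1+C\lambda\delta+C_\delta\lambda^2)^n\,\mathrm{Tr}\,e^{-\beta H'}$. Since $\|H'-H(v)\|\le C\kappa|\Lambda|$,

$$\log\mathbb E\prod_j\Theta_j\le C\beta\kappa|\Lambda|+n(C\lambda\delta+C_\delta\lambda^2).\tag{5}$$

Combine (4) and (5), and divide by $\lambda\lfloor\beta/\delta\rfloor\ge\lambda\beta/2$. This gives (2). ∎

Now fix a point $v$ at which $\Phi$ is differentiable. For a cube $Q$ of side $L$ cells, let $\Gamma_Q=(M_Q,N_Q)/|Q|$ be its uniform and staggered moments per cell. Let $\langle\!\langle\cdot\rangle\!\rangle$ be the thermal expectation in the field $\varepsilon v$, averaged over the disorder and the position of $Q$. In it we take $\Lambda\to\infty$ and then $\varepsilon\to0$, along subsequences.

**Lemma 5.** For every polynomial $P$, $\langle\!\langle P(\Gamma_Q)\rangle\!\rangle\to P(\nabla\Phi(v))$ as $L\to\infty$.

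*Proof.* The components of $\Gamma_Q$ are bounded and their commutators are $O(L^{-3})$. Along a subsequence, their moments converge to those of a random vector $\Gamma\in\mathbb R^6$. Convexity of $p_\Lambda$ shows that the mean of $v\cdot\Gamma$ is at least $\Phi(v)$. It is enough to prove that $v'\cdot\Gamma\le\Phi(v')$ almost surely for every $v'$. Then $\Gamma$ is almost surely a subgradient of $\Phi$ at $v$, and equals $\nabla\Phi(v)$.

Fix $\theta>0$ and put $\hat x=v'\cdot\Gamma_Q$. Choose smooth real functions with $\chi_1^2+\chi_2^2=1$, where $\chi_1=0$ below $\Phi(v')+\theta$ and $\chi_1=1$ above $\Phi(v')+2\theta$. From the Gibbs state $\rho$, define normalized states $\rho_i$ by $q_i\rho_i=\chi_i(\hat x)\rho\chi_i(\hat x)$.

Since $\|[H(\varepsilon v),\hat x]\|\le C$, also $\|[H(\varepsilon v),\chi_i(\hat x)]\|\le C$. The mean energy of the $\rho_i$ thus exceeds that of $\rho$ by at most $C$. The map $\rho\mapsto\sum q_i\rho_i$ is unital, so their mean entropy is at least that of $\rho$ minus $\log2$. The excess free energies $D_i\ge0$ of the $\rho_i$ therefore obey $q_1D_1\le C$.

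Apply the Gibbs variational principle to $\rho_1$ with the Hamiltonian $H(\varepsilon v)-\alpha|Q|\hat x$, where $\alpha>0$. Cutting the bonds around $Q$ and removing the field $\varepsilon v$ inside it gives

$$D_1\ge\alpha|Q|(\Phi(v')+\theta)-|Q|[p_Q(\alpha v')-p_Q(0)]-C(L^2+\varepsilon L^3).$$

Choose $\alpha$ so small that $p(\alpha v')-p(0)\le\alpha(\Phi(v')+\theta/2)$. For small $\varepsilon$, we then have $D_1\ge\alpha\theta L^3/4$ with probability tending to one as $L\to\infty$. Hence the average of $q_1$ tends to zero. Since $\theta$ is arbitrary, the claim follows. ∎

**Lemma 6.** Write $\nabla\Phi(v)=(\mathbf a-\mathbf b,\mathbf a+\mathbf b)$. Then $\mathbf a\cdot\mathbf b=|\mathbf a||\mathbf b|$.

*Proof.* Let $a_Q$ and $b_Q$ be the sums of $\eta_xS_x/|Q|$ over the A sites and the B sites of $Q$. For $k\ge1$, let $O_Q$ be the average of $(a_Q^+)^k(b_Q^-)^k$ over all global spin rotations. It is a real Hermitian matrix. It satisfies (1) because $(a_Q^+)^k(b_Q^-)^k\in\mathcal P$.

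We now express $O_Q$ through words. The operator $V_x$ anticommutes with $K_e$ when $x\in e$, and commutes with it otherwise. For a bond $e=\{x,y\}$, and with $\pi_x=(1+V_x)/2$, this and a two-site calculation give

$$-4t_eK_e=\dot V_xV_x-V_y\dot V_xV_xV_y,\qquad S_x\cdot S_y=\pi_x\pi_y(1-K_e^2)\pi_x\pi_y.$$

Conjugation by $e^{i\pi K_e/2}$, which is a polynomial in $K_e$, exchanges the spin operators at the ends of $e$. So $S_x\cdot S_y$ is a combination of words on any path joining $x$ to $y$. By Schur–Weyl duality, a rotation averaged product of spin operators is a polynomial in the $S_x\cdot S_y$ and $\pi_x$. Thus $O_Q$ is a combination of words, and taking real parts makes its coefficients real.

Tile space by boxes of side $R$, each with a copy of $Q$ at its centre. Call a box *good* if the sites of $Q$ are joined inside it by bonds with $|t_e|\ge1/R$, staying farther than $2r$ from its boundary. By connectivity, the probability of this tends to one as $R\to\infty$. For fixed $k$, $L$ and $R$, the good boxes meet the uniform bounds of Lemma 4.

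Apply (2) to the good boxes, and average over the disorder and the shifts of the tiling. Take, in order, $\Lambda\to\infty$, $\varepsilon\to0$, $\lambda\to0$, $\delta\to0$ and $R\to\infty$. Since $O_Q$ is bounded, we obtain $\langle\!\langle O_Q\rangle\!\rangle\ge0$. Lemma 5 then gives

$$0\le\int_{SO(3)}[(\Omega\mathbf a)^+]^k[(\Omega\mathbf b)^-]^k\,d\Omega=c_k|\mathbf a|^k|\mathbf b|^kP_k(\cos\vartheta),$$

where $\vartheta$ is the angle between $\mathbf a$ and $\mathbf b$. The Legendre polynomial $P_k$ appears because the integral is rotation invariant and is a homogeneous harmonic polynomial of degree $k$ in each vector. Setting $\mathbf a=\mathbf b$ shows that $c_k>0$.

If both vectors are non-zero, the series $\sum_k P_k(\cos\vartheta)z^k=(1-2z\cos\vartheta+z^2)^{-1/2}$ therefore has non-negative coefficients. Its radius of convergence is one, so by Pringsheim's theorem it is singular at $z=1$. This forces $\vartheta=0$. ∎

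### 3.5. *Proof of the theorem*

Points of differentiability of $\Phi$ are dense, and at each of them $\Phi(v)=v\cdot\nabla\Phi(v)$. Hence $\Phi(v)$ is the supremum of $v\cdot\nabla\Phi(v')$ over such points $v'$.

By Lemma 6, each gradient has the form $(\mu\hat e,\nu\hat e)$, with $\hat e$ a unit vector, $\mu=|\mathbf a|-|\mathbf b|$ and $\nu=|\mathbf a|+|\mathbf b|$. By rotation invariance every direction $\hat e$ occurs. Taking suprema over the pairs that occur, we get, for $|h|\le1$ and $s\ge0$,

$$F_\parallel(h)=\sup(\nu+\mu h),\qquad F_\perp(s)=\sup\sqrt{\mu^2+\nu^2s^2}.\tag{6}$$

In particular $|\mu|\le\nu\le n_*=\sup\nu$. If $n_*=0$, then $M_S=m_*=0$, and Lemma 2 gives $\Delta=0$ at $T=0$. We may therefore assume $n_*>0$.

(a) Lemma 2 and (6) at $h=\pm1$ give $2|\mathbf a|\le n_*+\Delta$ and $2|\mathbf b|\le n_*-\Delta$. Both bounds are approached together, because $\sup\nu=n_*$. For $s\ge1$ the quantity

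$$\mu^2+\nu^2s^2=(s^2+1)(|\mathbf a|^2+|\mathbf b|^2)+2(s^2-1)|\mathbf a||\mathbf b|$$

increases with $|\mathbf a|$ and $|\mathbf b|$. Thus $F_\perp(s)=\sqrt{\Delta^2+n_*^2s^2}$ for $s\ge1$. By Lemma 1 this holds for all $s>0$. Letting $s\to0$ gives $M_S=|\Delta|$.

(b) By (6), $F_\parallel$ has Lipschitz constant at most $\sup|\mu|=M_S$. Hence $M_S\ge|m_*|$.

Conversely, suppose $m_*=0$. Lemma 1 gives $F_\parallel(h)\le n_*+Ch^2$ for $|h|\le1/2$, and we may take $C\ge n_*$. Choosing $h=\mu/(2C)$ in (6) yields $\nu\le n_*-\mu^2/(4C)$. Hence

$$\nu^2\le n_*\nu\le n_*^2-\frac{n_*\mu^2}{4C}.$$

It follows that $F_\perp(s)=n_*s$ whenever $s^2\ge4C/n_*$. By Lemma 1 this holds for all $s>0$, so $M_S=0$.

(c) Sublattice blindness gives $\Delta=0$ and $p(\mathbf h,\mathbf s)=p(\mathbf h,-\mathbf s)$. With rotation invariance, this makes $F_\parallel$ even, so $m_*=0$. Parts (a) and (b) finish the proof. ∎

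### 3.6. *Comparison with lead pencils*

Damage from clay particles has no evident reason to prefer A to B throughout a crystal. For such disorder, the theorem gives $M_S=0$ at every clay content. A preference for non-dimer atoms, as proposed in [7], does not change this once the layers are coupled by $\gamma_1$.

Table 1 shows what the moments in [4] would require of carbon and of iron. It uses 465 emu/g for one $\mu_B$ per carbon atom. For magnetite it uses 92 emu/g [15], or 127 emu per gram of iron.

Table 1. Magnetization and EDX composition from [4], with the derived requirements.

| Sample | $M_S$ (emu/g) | C (wt%) | Fe (wt%) | Moment per C atom if carbon is the source ($\mu_B$) | Share of Fe needed as Fe₃O₄ |
|---|---|---|---|---|---|
| 6B | 0.175 | 82.9 | 2.2 | $4.5\times10^{-4}$ | 6.3% |
| HB | 0.650 | 57.4 | 5.5 | $2.4\times10^{-3}$ | 9.3% |
| 5H | 1.000 | 45.3 | 6.3 | $4.7\times10^{-3}$ | 12.5% |

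A small part of the measured iron suffices for every grade listed. Consistently, the graphite–SiO₂ controls 6BX and 5HX of [4] have only 5.7% and 1.8% of the remanence of the corresponding pencils. This budget makes iron the natural source, but it does not identify the iron phase.

The theorem concerns the equilibrium spin magnetization of an infinite network in a vanishing field. It does not bound the response of finite grains or weakly coupled layers at a few kOe. It does not cover doping, hopping within a sublattice, odd membered rings, σ electron moments or long range Coulomb forces.

Weak terms of these kinds cannot create a large moment. A perturbation of norm at most $\epsilon$ per cell changes $p$ by at most $\epsilon$. By convexity the perturbed spontaneous moment is at most $[p(he_z,0)-p(0)+2\epsilon]/h$ for every $h>0$. For sublattice blind disorder it therefore tends to zero with $\epsilon$, although we obtain no rate.

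## 4. Conclusions

In the half filled Hubbard model of disordered graphite, the zero temperature spontaneous magnetization equals the sublattice imbalance. At positive temperature, ferromagnetism is equivalent to an uncompensated Néel state, and sublattice blind disorder never produces it. These results carry Lieb's theorem to the thermodynamic limit, give its thermal counterpart, and replace the qualitative link between disorder and ferromagnetism in [4] by exact conditions. A bulk π electron magnet described by this model needs defects that distinguish the two sublattices of the whole connected network. The reported magnetization of pencils can be accounted for by their iron.
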